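\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ek}{\mathcal{E}_{\kappa}}
\newcommand{\Ne}{\mathcal{N}_{\eta}}
\newcommand{\lm}{\lambda_-}
\newcommand{\lp}{\lambda_+}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\Large A Short Proof of the Local Law\\ for General MANOVA Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be rectangular matrices with $n$ rows and independent, standardized, subexponential entries. Erd\H{o}s and Farrell proved that the bulk eigenvalue density of
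$$(XX^*+YY^*)^{-1/2}\,YY^*\,(XX^*+YY^*)^{-1/2}$$
follows Wachter's law down to the scale $1/n$, up to logarithmic factors. We give a short, self-contained proof, with slightly better bounds. Deleting one row from $X$ and $Y$ simultaneously yields a scalar quadratic equation for the Stieltjes transform. No information on the eigenvalues of sample covariance matrices is needed.
\end{abstract}

{\bf AMS Subject Classification:} 60B20, 15B52, 62H10

\vspace{.2in}

{\bf Keywords:} MANOVA matrix, Wachter law, local law, compression.

\section{Introduction}

Fix $a,b>1$, and let $X$ and $Y$ be $n\times[bn]$ and $n\times[an]$ matrices whose entries are independent, centered and of unit variance. The \emph{general MANOVA matrix} is
\begin{equation}\label{defM}
M=(XX^*+YY^*)^{-1/2}\,YY^*\,(XX^*+YY^*)^{-1/2}.
\end{equation}
For Gaussian entries its eigenvalues form the Jacobi ensemble, and Wachter~\cite{Wac80} found their limiting density. With $s=a+b$, it is
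\begin{equation}\label{fM}
f_M(x)=\frac{s\sqrt{(x-\lm)(\lp-x)}}{2\pi x(1-x)}\,\mathbf 1_{[\lm,\lp]}(x),
\qquad
\lambda_\pm=\frac{\big(\sqrt{a(s-1)}\pm\sqrt b\,\big)^2}{s^2}.
\end{equation}

Erd\H{o}s and Farrell~\cite{EF13} showed that, for general entries, $f_M$ describes the bulk spectrum on scales almost as small as the eigenvalue spacing. They condition on $Y$ and regard $(YY^*)^{-1/2}XX^*(YY^*)^{-1/2}$ as a sample covariance matrix. This leads to the integral equation of Silverstein and Bai~\cite{SB95}. Its stability has to be proved, and the spectrum of $YY^*$ has to be controlled by the rigidity theorem of Pillai and Yin~\cite{PY14}, which itself rests on an optimal local law.

Conditioning on one of the two matrices is also used in~\cite{BHPZ15} for the global law and its fluctuations, and in~\cite{HPZ16} for the largest eigenvalue. Linearization by block matrices gives local laws for general covariance matrices~\cite{KY17}, canonical correlations~\cite{Yan20} and rational functions of random matrices~\cite{EKN19}. These reach the optimal error up to factors $n^{\epsilon}$, which we do not attempt, and their proofs are much longer.

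In this paper we prove the theorem of~\cite{EF13} directly. The matrix $M$ is the compression of a fixed projection to the span of $n$ independent vectors, a description that is classical for the Jacobi ensemble~\cite{Wac80,Col05}. We remove one of these vectors at a time. The resulting identity, Lemma~\ref{identity}, gives a closed quadratic equation for the Stieltjes transform of $M$ itself. Only subspaces enter the error terms, so we need neither rigidity nor a bound on any extreme singular value. The only outside results used are Cauchy's interlacing theorem and Burkholder's inequality.

Lemma~\ref{identity} is a form of the Schur complement formula, and its use here is the new step. Enlarging subspaces by one vector also appears in the study of outlying canonical correlations by Bykhovskaya and Gorin~\cite{BG23}. After that lemma we follow the scheme developed for Wigner matrices by Erd\H{o}s, Schlein, Yau and Yin~\cite{ESY09,EYY12}: concentration of quadratic forms, a self-improving estimate, and continuity in the spectral parameter.

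\section{Statement of the Main Result}

Let $\gamma=(\gamma_1,\gamma_2)$ be a pair of positive numbers. As in~\cite{EF13}, a real or complex random variable $Z$ is called \emph{$\gamma$-subexponential} if
\begin{equation}\label{subexp}
\E Z=0,\qquad \E|Z|^2=1,\qquad \P(|Z|\ge t^{\gamma_1})\le\gamma_2e^{-t}\quad(t>0).
\end{equation}
For $z=E+i\eta$ with $\eta>0$ we compare the Stieltjes transforms
$$
m(z)=\frac1n\tr(M-z)^{-1},\qquad m_M(z)=\int\frac{f_M(t)}{t-z}\,dt.
$$

\begin{definition}
For $\kappa>0$ let $\Ek=\{E\in\R:(\lp-E)(E-\lm)\ge\kappa\}$. Let $\Ne(E)$ be the number of eigenvalues of $M$ in $[E-\frac\eta2,E+\frac\eta2]$, and let $f_{M,\eta}(E)$ be the average of $f_M$ over this interval.
\end{definition}

\begin{theorem}\label{main}
Fix $a,b>1$. Suppose that all entries of $X$ and $Y$ are independent and $\gamma$-subexponential, and put $\varphi=(\log n)^{4\gamma_1+6}$. For $n\ge n_0(a,b,\gamma)$, with probability at least $1-n^{-\log n}$, the matrix $XX^*+YY^*$ is invertible and the following hold simultaneously for all $\kappa>0$, $E\in\Ek$ and $\eta\ge\varphi^2/(n\sqrt\kappa)$.

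\noindent $i)$ The Stieltjes transform satisfies
\begin{equation}\label{mmain}
|m(E+i\eta)-m_M(E+i\eta)|\le\frac{\varphi}{(n\eta\sqrt\kappa)^{1/2}}.
\end{equation}

\noindent $ii)$ The number of eigenvalues satisfies
\begin{equation}\label{Navg}
\left|\frac{\Ne(E)}{n\eta}-f_{M,\eta}(E)\right|\le\frac{\varphi}{(n\eta\sqrt\kappa)^{1/4}}.
\end{equation}
If in addition $\eta\le(\kappa/n)^{1/5}$, then
\begin{equation}\label{Npoint}
\left|\frac{\Ne(E)}{n\eta}-f_M(E)\right|\le\frac{\varphi}{(n\eta\kappa)^{1/4}}.
\end{equation}
\end{theorem}

The entries need not have a common distribution. Theorem~2.2 of~\cite{EF13} has $(\log n)^{C\log\log n}$ in place of $\varphi$ and exceptional probability $n^{-c\log\log n}$. In place of $\sqrt\kappa$ it has $\kappa$ in the error bounds and $\kappa^2$ in the condition on $\eta$. Since $\Ek$ is empty unless $\kappa\le1/4$, Theorem~\ref{main} is stronger in each of these respects.

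Part $ii)$ is printed in~\cite{EF13} in the form~\eqref{Npoint}, with no upper bound on $\eta$. Some bound is necessary: for $\eta\ge2$ the left side equals $|\eta^{-1}-f_M(E)|$, which does not depend on $n$. The estimate~\eqref{Navg} has no such restriction, and it settles the printed claim for every $\eta$. By the triangle inequality, that claim holds whenever the deterministic quantity $\sup_{\Ek}|f_{M,\eta}-f_M|$ is at most half the printed error bound, and fails whenever it exceeds twice that bound.

There are also two misprints to note. We take the dimensions of $X$ and $Y$ from the introduction of~\cite{EF13}, where they agree with~\eqref{fM}; they are interchanged in the theorem there. The closed formula for $m_M$ given there has an incorrect coefficient, so we derive it in Appendix~\ref{app}.

\subsection{General Approach}

Define
$$
h(z)=\frac{a-1}{0-z}+\frac{b-1}{1-z},
$$
and note that $\im h>0$ in the upper half plane. Appendix~\ref{app} shows that $f_M$ is a probability density with $0<\lm<\lp<1$, and that
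\begin{equation}\label{quad}
z(z-1)\,m_M\,(m_M+h)=s-1,\qquad |m_M(z)|\le\frac{C}{1+\eta}.
\end{equation}
We will write $m$ as an average of $n$ ratios of quadratic forms. Every numerator concentrates around $s-1$ and every denominator around $z(z-1)(m+h)$. Thus $m$ nearly solves the equation in~\eqref{quad}. The difference of the two equations contains the factor $(m-m_M)(m+m_M+h)$. Stability follows because $m$, $m_M$ and $h$ all have positive imaginary part.

\subsection{Conventions}

Constants $C,c>0$, including those implicit in $O(\cdot)$, depend only on $\gamma$ and the fixed parameters $a,b$. Unless numbered, they may change from line to line. We assume throughout that $n$ is large, and we put
$$
\ell=(\log n)^{4\gamma_1+5}=\varphi/\log n .
$$
The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. The $L^p$ norm of a random variable is $\|\cdot\|_p$.

\section{A Compressed Projection}

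Let $N=[an]+[bn]$ and let $W=(Y\;\;X)^*$. The columns $w_1,\dots,w_n\in\C^N$ of $W$ are independent. If $P$ is the projection onto the first $[an]$ coordinates, then
$$
S:=W^*W=XX^*+YY^*,\qquad W^*PW=YY^*.
$$
When the $w_j$ are linearly independent, the columns of $U=WS^{-1/2}$ are an orthonormal basis of their span $V$. Then $M=U^*PU$ is the compression of $P$ to $V$, and in particular $0\le M\le I$.

This section proves the following estimate, from which Theorem~\ref{main} is deduced in Section~\ref{general}.

\begin{theorem}\label{local}
Set
$$
\Lambda(z)=(1+\eta)\,|m(z)-m_M(z)|,\qquad \delta(z)=\frac{\ell}{\sqrt{n\eta\im m_M(z)}}.
$$
There are constants $c_0,C_0>0$ such that, with probability at least $1-n^{-\log n}$, the matrix $S$ is invertible and $\Lambda(z)\le C_0\delta(z)$ for all $z$ with $E\in[0,1]$ and $\delta(z)\le c_0$.
\end{theorem}

\subsection{Stieltjes Transform of the Compression}

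Let $V_j$ be the span of $\{w_k:k\ne j\}$, and let the columns of $U_j$ be an orthonormal basis of $V_j$. Put
$$
M_j=U_j^*PU_j,\quad D=P-z,\quad R_j=U_j(M_j-z)^{-1}U_j^*,\quad Q_j=I-DR_j.
$$
The matrices $R_j$ and $Q_j$ depend only on $V_j$ and $z$. Hence they are independent of $w_j$.

\begin{lemma}\label{identity}
Suppose that $S$ is invertible, and let $T=(W^*DW)^{-1}S$. Then $m=\frac1n\sum_jT_{jj}$, and
\begin{equation}\label{ratio}
T_{jj}\cdot w_j^*Q_jDw_j=w_j^*Q_jw_j.
\end{equation}
Moreover,
\begin{align}
\tr Q_j&=N-n+1,\label{trQ}\\
\tr Q_jD&=([an]-n+1)(1-z)-([bn]-n+1)z+z(z-1)\tr R_j,\label{trQD}
\end{align}
and
\begin{equation}\label{interlace}
|\tr R_j-nm|\le\frac\pi\eta,\qquad \|R_j\|_{\HS}^2=\frac{\im\tr R_j}{\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Since $W^*DW=S^{1/2}(M-z)S^{1/2}$, the matrix $T$ is similar to $(M-z)^{-1}$. This gives the formula for $m$.

Let $v=w_j-\sum_kT_{kj}Dw_k$ be the $j$th column of $W-DWT$. The definition of $T$ gives $W^*v=0$, that is, $v\perp V$. Therefore $R_jv=0$ and $w_j^*Q_jv=w_j^*v=0$. On the other hand, $U_j^*DU_j=M_j-z$ shows that $R_jD$ is the identity on $V_j$, so $Q_jDw_k=0$ for $k\ne j$. Substituting the definition of $v$ into $w_j^*Q_jv=0$ now gives~\eqref{ratio}.

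Next, $\tr DR_j=\tr\big(U_j^*DU_j(M_j-z)^{-1}\big)=n-1$, which gives~\eqref{trQ}. Because $P^2=P$, we have $D^2=(1-2z)D+z(1-z)$. Hence
$$
\tr Q_jD=\tr D-\tr D^2R_j=[an]-Nz-(1-2z)(n-1)+z(z-1)\tr R_j,
$$
which is~\eqref{trQD}.

Finally, $M_j$ is a compression of $M$ to a hyperplane. By Cauchy's interlacing theorem, the eigenvalue counting functions of $M$ and $M_j$ differ by at most one. Integration by parts gives $|\tr R_j-nm|\le\int_\R|t-z|^{-2}dt=\pi/\eta$. The last identity is the sum of $|\lambda-z|^{-2}=\eta^{-1}\im(\lambda-z)^{-1}$ over the eigenvalues $\lambda$ of $M_j$.
\end{proof}

\subsection{Large Deviation Estimates}

We need one standard estimate, a version of Lemma~B.2 of~\cite{EYY12}. For completeness we include the usual martingale proof.

\begin{lemma}\label{LDE}
If $w\in\C^N$ has independent $\gamma$-subexponential entries and $A$ is a deterministic $N\times N$ matrix, then
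$$
\P\big(|w^*Aw-\tr A|>\ell\,\|A\|_{\HS}\big)\le n^{-2\log n}.
$$
\end{lemma}

\begin{proof}
For complex martingale differences $d_k$ and $p\ge2$, Burkholder's inequality~\cite{Bur88} and the triangle inequality in $L^{p/2}$ give
\begin{equation}\label{burk}
\Big\|\sum_kd_k\Big\|_p\le(p-1)\Big\|\Big(\sum_k|d_k|^2\Big)^{1/2}\Big\|_p\le p\Big(\sum_k\|d_k\|_p^2\Big)^{1/2}.
\end{equation}
The entries $\xi_k$ of $w$ satisfy $\|\xi_k\|_p\le Cp^{\gamma_1}$ by~\eqref{subexp}. The variable $w^*Aw-\tr A$ is the sum of the martingale differences
$$
d_k=A_{kk}(|\xi_k|^2-1)+\bar\xi_k\sum_{l<k}A_{kl}\xi_l+\xi_k\sum_{l<k}A_{lk}\bar\xi_l.
$$
Apply~\eqref{burk} first to the two inner sums and then to $\sum_kd_k$. The result is $\|w^*Aw-\tr A\|_p\le Cp^{2\gamma_1+2}\|A\|_{\HS}$. With $p=(\log n)^2$, Markov's inequality bounds the probability by $(C/\log n)^p\le e^{-2p}$.
\end{proof}

Let $\D=\{E+i\eta:0\le E\le1,\ n^{-1}\le\eta\le n\}$. Let $\Omega$ be the event that $S$ is invertible and
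\begin{equation}\label{good}
|w_j^*Aw_j-\tr A|\le\ell\,\|A\|_{\HS}+1
\end{equation}
for all $j$, all $z\in\D$ and $A\in\{Q_j,Q_jD\}$.

\begin{proposition}\label{event}
We have $\P(\Omega)\ge1-n^{-\log n}$.
\end{proposition}

\begin{proof}
Choose an $n^{-6}$-net of $\D$ with $O(n^{13})$ points. For each $j$, condition on $(w_k)_{k\ne j}$. Apply Lemma~\ref{LDE} to $I$, to the orthogonal projection $\Pi_j$ onto $V_j^\perp$, and to $Q_j$ and $Q_jD$ at each point of the net. All these estimates hold outside an event of probability $Cn^{14-2\log n}\le n^{-\log n}$. We check that they imply $\Omega$.

The rank $k$ of $\Pi_j$ exceeds $n$, so $w_j^*\Pi_jw_j\ge k-\ell\sqrt k>0$. Thus $w_j\notin V_j$ for every $j$, and $S$ is invertible. The estimate for $I$ gives $\|w_j\|^2\le2N$. On $\D$ we have $\|R_j\|\le n$, $\|D\|\le2n$ and $\partial_zR_j=R_j^2$, so that $\|\partial_zA\|\le Cn^4$. Both sides of~\eqref{good} are therefore $Cn^5$-Lipschitz in $z$, and the added $1$ covers the passage from the net to $\D$.
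\end{proof}

The rest of the argument is deterministic.

\subsection{Quadratic Equation}

\begin{lemma}\label{improve}
There are constants $c_1\in(0,1]$ and $C_0\ge1$ such that on $\Omega$, for every $z\in\D$,
$$
\delta(z)\le c_1\ \text{ and }\ \Lambda(z)\le c_1\qquad\Longrightarrow\qquad\Lambda(z)\le C_0\,\delta(z).
$$
\end{lemma}

\begin{proof}
The constants $C,c$ below do not depend on $c_1\le1$. Put
$$
r=1+\eta,\qquad\rho=\im m+\im m_M,\qquad\psi=\ell\sqrt{\frac{\rho}{n\eta}}.
$$
For $t\in[0,1]$ we have $|t-z|\le r$. Hence $\|D\|\le r$, $|z(z-1)|\le r^2$ and $\rho\ge\eta/r^2$. Also $n\eta\rho\ge\ell^2/\delta^2\ge1$. Together with~\eqref{quad} and $\Lambda\le1$, these facts give
\begin{equation}\label{sizes}
|m|+\rho\le\frac Cr,\qquad\frac1{n\eta}\le\psi\le\rho\delta,\qquad\frac{\ell}{\sqrt n}\le r\psi.
\end{equation}

We first estimate the two quadratic forms in~\eqref{ratio}. By~\eqref{interlace} we have $\|R_j\|_{\HS}^2\le Cn\rho/\eta$, and so
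$$
\frac\ell n\|Q_j\|_{\HS}\le\frac\ell n\big(\sqrt N+r\|R_j\|_{\HS}\big)\le Cr\psi,
\qquad\frac\ell n\|Q_jD\|_{\HS}\le Cr^2\psi.
$$
Write $\beta=z(z-1)(m+h)$, and note that $z(z-1)h=(a-1)(1-z)-(b-1)z$. From~\eqref{good} and~\eqref{trQ}--\eqref{interlace} we obtain
\begin{align*}
\alpha_j&:=\tfrac1n\,w_j^*Q_jw_j=s-1+O(r\psi),\\
\beta_j&:=\tfrac1n\,w_j^*Q_jDw_j=\beta+O(r^2\psi).
\end{align*}

Next we derive the equation for $m$. By~\eqref{quad}, the number
$$
\beta_M:=z(z-1)(m_M+h)=(s-1)/m_M
$$
satisfies $|\beta_M|\ge cr$. Since $r\psi\le C\delta$, we have $|\alpha_j|\le C$ and
$$
|\beta_j-\beta_M|\le r\Lambda+Cr\delta\le Cc_1r.
$$
Fix $c_1$ so small that this forces $|\beta_j|\ge|\beta_M|/2$. Then $|T_{jj}|=|\alpha_j/\beta_j|\le C/r$ by~\eqref{ratio}, and
\begin{equation}\label{selfcons}
m\beta-(s-1)=\frac1n\sum_{j=1}^n\big[T_{jj}(\beta-\beta_j)+\alpha_j-(s-1)\big]=O(r\psi).
\end{equation}

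It remains to solve~\eqref{selfcons}. Its left side is $m\beta-m_M\beta_M=(m-m_M)K$, where
$$
K=\beta_M+z(z-1)m=z(z-1)(m+m_M+h).
$$
We claim that $|K|\ge cr^2\rho$. If $|z(z-1)m|\le|\beta_M|/2$, the first expression gives $|K|\ge cr$, which suffices because $r\rho\le C$. Otherwise $|z(z-1)|\ge|\beta_M|/(2|m|)\ge cr^2$. The second expression then gives the claim, because $\im(m+m_M+h)\ge\rho$. We conclude that
$$
\Lambda\le\frac{Cr^2\psi}{|K|}\le\frac{C\psi}{\rho}\le C\delta .
$$
\end{proof}

\subsection{Proof of Theorem~\ref{local}}

We work on $\Omega$, which has the required probability by Proposition~\ref{event}, and we take $c_0=c_1/(2C_0)$. Both $m$ and $m_M$ are averages of $(t-z)^{-1}$ over $t\in[0,1]$, so $|m-m_M|\le\eta^{-2}$. For $\eta\ge n$ this already gives $\Lambda\le2/n\le\ell/\sqrt n\le\delta$.

Now let $\eta<n$ and $\delta(z)\le c_0$. Since $m_M$ is bounded, $n\eta\ge c\ell^2\ge1$, so the vertical segment from $z$ to $E+in$ lies in $\D$. The function
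\begin{equation}\label{poisson}
\eta\im m_M(E+i\eta)=\int\frac{\eta^2}{(t-E)^2+\eta^2}\,f_M(t)\,dt
\end{equation}
increases with $\eta$, so $\delta\le c_0$ on the whole segment. By Lemma~\ref{improve}, the continuous function $\Lambda$ takes no value in $(c_1/2,c_1]$ there. It is at most $2/n$ at the upper end. Hence $\Lambda(z)\le c_1/2$, and Lemma~\ref{improve} gives $\Lambda(z)\le C_0\delta(z)$.\qed

\section{General MANOVA Matrices}\label{general}

To count eigenvalues we use a version of Pleijel's inequality~\cite{Ple63}.

\begin{lemma}\label{count}
Let $\nu$ be a probability measure on $\R$ with Stieltjes transform $g$. For $x_1<x_2$ and $y>0$,
$$
\left|\nu([x_1,x_2])-\frac1\pi\int_{x_1}^{x_2}\im g(x+iy)\,dx\right|\le Cy\big(|g(x_1+iy)|+|g(x_2+iy)|\big).
$$
\end{lemma}

\begin{proof}
Let $u_k=(t-x_k)/y$ and $F(u)=\frac\pi2\sgn u-\arctan u$. The difference on the left equals $\frac1\pi\int\big(F(u_1)-F(u_2)\big)\,d\nu(t)$, where $\sgn0$ is read as $1$ for $u_1$ and as $-1$ for $u_2$. The function $F$ is bounded and equals $\arctan(1/u)$ for $u\neq0$. Therefore
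$$
F(u)=\frac{u}{1+u^2}+O\Big(\frac1{1+u^2}\Big).
$$
The integrals of $u_k/(1+u_k^2)$ and $1/(1+u_k^2)$ against $\nu$ are $y\re g(x_k+iy)$ and $y\im g(x_k+iy)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We work on the event of Theorem~\ref{local}. Let $z=E+i\eta$ with $E\in\Ek$ and $n\eta\sqrt\kappa\ge\varphi^2$.

Suppose first that $\eta\ge2$. Then~\eqref{poisson} gives $\delta(z)\le2\ell/\sqrt n$, so $|m-m_M|\le C\ell/(\eta\sqrt n)$, which implies~\eqref{mmain}. The left side of~\eqref{Navg} vanishes, because the interval contains $[0,1]$. From now on let $\eta<2$.

$i)$ By concavity, $(\lp-t)(t-\lm)\ge\kappa/2$ for $t$ between $(E+\lm)/2$ and $(E+\lp)/2$. Thus $f_M\ge c\sqrt\kappa$ on an interval of length $(\lp-\lm)/2$ that contains $E$. A part of this interval of length at least $c\eta$ lies within distance $\eta$ of $E$, so~\eqref{poisson} gives $\im m_M(z)\ge c\sqrt\kappa$. Consequently
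\begin{equation}\label{deltabulk}
\delta(z)\le\frac{C\ell}{(n\eta\sqrt\kappa)^{1/2}}\le\frac{C}{\log n},
\end{equation}
and~\eqref{mmain} follows from Theorem~\ref{local}.

$ii)$ Put $J=[E-\frac\eta2,E+\frac\eta2]\cap[0,1]$, $\theta=\delta(z)^{1/2}$ and $y=\theta\eta\le\eta$. For $x\in J$ and $t\in\R$,
$$
|t-x-iy|\le|t-E|+\tfrac32\eta\le2|t-z|.
$$
By~\eqref{poisson}, it follows that $y\im m_M(x+iy)\ge\frac14\theta^2\eta\im m_M(z)$. Hence
$$
\delta(x+iy)\le2\delta(z)/\theta=2\theta\le c_0 .
$$
Theorem~\ref{local} now gives $|m-m_M|\le C\theta$ on $J+iy$. In particular both transforms are bounded there. Apply Lemma~\ref{count} on $J$ to the empirical eigenvalue distribution of $M$ and to $f_M(t)\,dt$, both of which are supported in $[0,1]$. Subtracting, we get
\begin{equation}\label{last}
\left|\frac{\Ne(E)}{n\eta}-f_{M,\eta}(E)\right|\le\frac{C(\eta\theta+y)}{\eta}\le\frac{C\ell^{1/2}}{(n\eta\sqrt\kappa)^{1/4}},
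\end{equation}
where the last step uses~\eqref{deltabulk}. This proves~\eqref{Navg}.

Finally, $f_M^2$ is Lipschitz on $\R$ and $f_M(E)\ge c\sqrt\kappa$, so
$$
|f_M(t)-f_M(E)|\le\frac{|f_M(t)^2-f_M(E)^2|}{f_M(E)}\le\frac{C|t-E|}{\sqrt\kappa}.
$$
Thus $|f_{M,\eta}(E)-f_M(E)|\le C\eta/\sqrt\kappa$. For $\eta^5\le\kappa/n$ this is at most $C(n\eta\kappa)^{-1/4}$, and~\eqref{Npoint} follows from~\eqref{last}.
\end{proof}

\appendix
\section{Computing $m_M$}\label{app}

Let $q(z)=z(z-1)h(z)=(a-1)(1-z)-(b-1)z$. The equation in~\eqref{quad}, with unknown $g$, reads $z(z-1)g^2+qg-(s-1)=0$. Its discriminant is
\begin{align*}
q^2+4(s-1)z(z-1)&=s^2z^2-2\big(a(s-1)+b\big)z+(a-1)^2\\
&=s^2(z-\lm)(z-\lp).
\end{align*}
The left side is positive for real $z\notin(0,1)$, so $0<\lm<\lp<1$.

Let $\sigma(z)=s\sqrt{(z-\lm)(z-\lp)}$ be the branch that is analytic off $[\lm,\lp]$ and asymptotic to $sz$ at infinity. Consider the root
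$$
g(z)=\frac{q(z)+\sigma(z)}{2z(1-z)}.
$$
We have $\sigma(0)=-(a-1)=-q(0)$ and $\sigma(1)=b-1=-q(1)$, so the singularities at $0$ and $1$ are removable. Also $g(z)\sim-1/z$ at infinity. Thus $g$ is bounded and analytic off $[\lm,\lp]$, and its jump across this interval is
$$
g(x+i0)-g(x-i0)=2\pi if_M(x).
$$
Cauchy's formula gives $g=m_M$, and the behavior at infinity gives $\int f_M=1$. Since $m_M$ is bounded and $|m_M|\le1/\eta$, both statements in~\eqref{quad} follow.

\end{document}
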